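\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\wh}{\widehat}
\newcommand{\un}{\underline}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A short proof of the multisummability theorem\\
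in Carleman ultraholomorphic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J.~Jim\'enez-Garrido, S.~Kamimoto,
A.~Lastra and J.~Sanz that, for finitely many weight sequences admitting nonzero
proximate orders, multisummability can be equivalently defined by decomposition,
by iterated Laplace-like transforms or by quasi-functions, and of their formula
for the multisum. Every sum is split into a bounded function on an unbounded
sector and a convergent series. The transforms act on the first part as integrals
against finite measures, and on the second one termwise. No Tauberian theorem,
relative Watson's Lemma or cohomology group is used, and the kernels need not be
strong.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of
J.~Jim\'enez-Garrido, S.~Kamimoto, A.~Lastra and J.~Sanz~\cite{JKLS}, stated
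there as Theorem~4.23 for two levels and as Theorem~5.14 for any finite number of
them. Let us first place that result in its context.

For Gevrey levels, a multisummable series can be described in several ways. It
can be summed by means of J.~\'Ecalle's acceleration operators (see J.~Martinet
and J.-P.~Ramis~\cite{MartinetRamis}); it is a sum of series each of which is
summable at a single level (W.~Balser~\cite{Balser92}); and it is the expansion
of a chain of quasi-functions (B.~Malgrange and J.-P.~Ramis~\cite{MR}). The
books~\cite{Balser00,Loday} compare these and other definitions. A.~Lastra,
S.~Malek and J.~Sanz~\cite{LMS} extended the one-level theory to Carleman
classes, and their methods apply to every weight sequence $\M$ admitting a
nonzero proximate order~\cite{JSS}. The theorem of~\cite{JKLS} (see also the
thesis~\cite{Thesis}) says that the three descriptions remain equivalent for such
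sequences $\M_1,\dots,\M_m$ with distinct growth indices less than~$2$, whichever
strong kernels are chosen, and that acceleration produces the multisum. This
theory has been applied to moment differential equations by A.~Lastra,
S.~Michalik and M.~Suwi\'nska~\cite{LMSu}. A different extension of moment
summation, with applications to multisummability, is due to A.~Kiro~\cite{Kiro}.

The proof in~\cite{JKLS}, the only one we know of, has two long parts. In the
analytic part, the quotient of two sequences is replaced by a logarithmically
convex one, the axioms of a strong kernel are examined one by one for the
acceleration kernel, and a double integral is estimated in order to compose the
transforms on functions of fast growth (Propositions~3.6, 4.17 and~4.18 there).
In the cohomological part, a Tauberian theorem leads to a relative Watson's Lemma
and, through several exact sequences, to the decomposition. Both parts rely on
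the one-level summability theorem of~\cite{LMS}.

We avoid all these steps by means of two observations. First, once a convergent
series has been subtracted, a sum satisfies its asymptotic estimates on a whole
unbounded sector. Each transform of such a function is controlled by a single
inequality, and identities between transforms follow from the classical Watson's
Lemma. Growth at infinity then concerns only the convergent part. Second, the
only property of an acceleration kernel that matters is the value and size of its
moments, and these come from Fubini's theorem. Apart from elementary complex
analysis and Watson's Lemma for Gevrey classes, we import only the basic
properties of the sequences (Theorem~\ref{th.sequences}) and the existence of a
kernel for each of them (Theorem~\ref{th.existence}).

The individual tools are classical. The splitting by Cauchy's formula is the
device behind Balser's decomposition theorem (\cite{Balser92},
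\cite[Ch.~10]{Balser00}), and it is used for one implication of
\cite[Th.~4.23]{JKLS}. The estimates in Section~\ref{sect.transforms} are global
versions of \cite[Th.~3.16]{LMS}. Laplace transforms of bounded functions,
Hankel's contour, and the comparison of two transforms by Watson's Lemma all
appear in auxiliary roles in \cite[Sect.~4]{JKLS}, following
\cite[Ch.~5]{Balser00}. The removal of jumps by Cauchy--Heine integrals comes
from the Gevrey theory~\cite{MR,RamisSibuya,Balser00}. Our contribution is to
arrange them so that nothing else is needed.

Section~\ref{sect.prelim} contains the definitions and the splitting lemma, and
Section~\ref{sect.transforms} the estimates for Laplace and Borel transforms. In
Section~\ref{sect.multi} we prove that decomposition and acceleration are
equivalent and obtain the reconstruction formula (Theorem~\ref{th.main} and
Corollary~\ref{cor.two}). Quasi-functions are treated in
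Section~\ref{sect.quasi}, which ends with the complete statement
(Theorem~\ref{th.all}).

\section{Preliminaries}\label{sect.prelim}

We write $\N_0=\{0,1,2,\dots\}$. On the Riemann surface $\mathcal R$ of the
logarithm we consider the sectors
$$
S(d,\gamma)=\{z:|\arg z-d|<\gamma\pi/2\},\qquad
S(d,\gamma,r)=\{z\in S(d,\gamma):|z|<r\},
$$
and $S_\gamma=S(0,\gamma)$. A convergent series $c\in\C\{z\}$ is identified with
its sum. The letters $C$ and $A$ denote positive constants which may change from
one occurrence to the next, and never depend on the variables or on the integers
$n,p,q$.

A \emph{closed sector} is a set $T=\{z:\theta_1\le\arg z\le\theta_2\}$. For $F$
holomorphic near $T$ we put
$$
F_T(r)=\max\{|F(z)|:z\in T,\ |z|=r\}.
$$
If $F_T$ is integrable for $dr/r$ at $0$ or at $\infty$, then it tends to zero
along some sequence of radii approaching that end. Cauchy's theorem then allows
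us to rotate, inside $T$, the corresponding end of a path of integration for
$F(z)\,dz/z$. We refer to this as \emph{rotation}. In particular, if
$\int_0^\infty F_T(r)\,dr/r<\infty$, the integral
$\int_0^{\infty(\theta)}F(z)\,dz/z$ is the same for all rays $\arg z=\theta$
in~$T$.

\subsection{Weight sequences and their quotients}

All sequences $\M=(M_p)_{p\in\N_0}$ are positive, with $M_0=1$. They are
multiplied and divided termwise, and $\one$ is the constant sequence. We write
$\bL\precsim\M$ if $L_p\le A^pM_p$, and call $\bL$ and $\M$ \emph{equivalent} if
also $\M\precsim\bL$. When $M_p^{1/p}\to\infty$, we set
$$
W_\M(t)=\sup_{p\in\N_0}\frac{t^p}{M_p},\qquad t\ge0 .
$$
This function, denoted by $\exp(\omega_\M(t))$ in~\cite{JKLS}, is nondecreasing,
and $W_\M(0)=1$. All the conditions stated below in terms of $W_\M$ allow for a
dilation of its argument, so they are unchanged when $\M$ is replaced by an
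equivalent sequence.

One calls $\M$ a \emph{weight sequence} if $M_{p+1}/M_p$ is nondecreasing and
unbounded. A \emph{nonzero proximate order} is a continuous, piecewise $C^1$
function $\rho(t)\ge0$, defined for large $t$, which has a limit in $(0,\infty)$
and satisfies $t\rho'(t)\log t\to0$ as $t\to\infty$. A weight sequence
\emph{admits a nonzero proximate order} if, for some such $\rho$, the function
$t^{-\rho(t)}\log W_\M(t)$ stays between two positive constants for large~$t$.
For brevity, we then say that $\M$ is \emph{admissible}.

\begin{theo}[\cite{JSS}, Cor.~3.10, Th.~4.14 and Remark~4.15]\label{th.sequences}
An admissible sequence $\M$ satisfies $M_{p+q}\le A^{p+q}M_pM_q$, and
$\log(M_{p+1}/M_p)/\log p$ has a limit $\omega(\M)\in(0,\infty)$, the
\emph{growth index} of~$\M$.
\end{theo}

The following weaker properties pass to quotients.

\begin{defi}
A sequence $\bL$ is \emph{tame} if
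$A^{-p-q}L_pL_q\le L_{p+q}\le A^{p+q}L_pL_q$ and the limit
$\omega(\bL)=\lim_{p\to\infty}\log L_p/\log p!$ exists in $\R$.
\end{defi}

A weight sequence satisfies $M_pM_q\le M_{p+q}$, so admissible sequences are
tame, and the two definitions of $\omega$ agree for them. Tame sequences form a
group, on which $\omega$ is additive, and $\omega(\bL)<\omega(\M)$ implies
$\bL\precsim\M$. If $\bL$ is tame and $\one\precsim\bL$, then
$\omega(\bL)\ge0$ and
\begin{equation}\label{eq.tame}
L_{n+1}\le CA^nL_n,\qquad L_p\le A^nL_n\quad(p\le n).
\end{equation}
\emph{From now on, $\bL$ denotes a tame sequence with $\one\precsim\bL$, and $\K$
a tame sequence with $\omega(\K)>0$.}

\subsection{Sums and bounded sums}

Given a function $f$ and a series $\wh f=\sum a_pz^p$, let
$R_nf(z)=f(z)-\sum_{p<n}a_pz^p$. We write $f\sim_\bL\wh f$ on a set
$X\subset\mathcal R$ if
\begin{equation}\label{eq.asymp}
|R_nf(z)|\le CA^nL_n|z|^n,\qquad z\in X,\ n\in\N_0 .
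\end{equation}
When $X$ is a sector, it follows that $\wh f$ belongs to the space $\C[[z]]_\bL$
of series with $|a_p|\le CA^pL_p$. A hat will always denote the expansion of a
function.

\begin{defi}
A function $f$ is an \emph{$\bL$-sum} of $\wh f$ in direction $d$, and $\wh f$ is
\emph{$\bL$-summable} in direction $d$, if $f$ is holomorphic and
$f\sim_\bL\wh f$ on some $S(d,\gamma,r)$ with $\gamma>\omega(\bL)$. If this holds
on an unbounded sector $S(d,\gamma)$ with $\gamma>\omega(\bL)$, we call $f$ a
\emph{bounded sum} and write $f\in\cB_{\bL,d}$.
\end{defi}

Since $\gamma$ and $r$ may be decreased, this notion of summability is the one
defined in~\cite{LMS,JKLS} with sectorial regions. A bounded sum is bounded and
has a limit at the origin, by \eqref{eq.asymp} with $n=0,1$. A $\one$-sum agrees
near the origin with the ordinary sum of its expansion, which converges.

The classical Watson's Lemma \cite[Prop.~11]{Balser00} states that a holomorphic
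function on $S(d,\gamma,r)$ with $|f(z)|\le CA^nn!^s|z|^n$ for all $n$, where
$0<s<\gamma$, is identically zero. As $\bL\precsim(p!^s)_p$ for every
$s>\omega(\bL)$, it follows that \emph{a series has at most one $\bL$-sum in a
given direction}.

\begin{lemma}\label{lem.global}
Let $X\subset\mathcal R$, $r>0$, and let $W\ge1$ be a function on $(0,\infty)$.
Suppose that $f\sim_\bL\wh f$ on $X\cap\{|z|\le r\}$, with
$\wh f\in\C[[z]]_\bL$, and that $|f(z)|\le CW(|z|)$ on the rest of $X$. Then
$$
|R_nf(z)|\le CA^nL_n|z|^n\,W(|z|),\qquad z\in X,\ n\in\N_0 .
$$
\end{lemma}

\begin{proof}
For $|z|>r$ and $0\le p\le n$, \eqref{eq.tame} gives
$L_p|z|^p\le A^nL_n|z|^n$. So each of the $n+1\le2^n$ terms of $R_nf(z)$ has a
bound of the required form.
\end{proof}

\begin{lemma}[Splitting]\label{lem.split}
If $\omega(\bL)<2$, every $\bL$-sum $f$ in direction $d$ can be written near the
origin as $f=b+c$, with $b\in\cB_{\bL,d}$ and $c\in\C\{z\}$.
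\end{lemma}

\begin{proof}
Choose $\omega(\bL)<\gamma'<\gamma<2$ and $r>0$ so that $f$ is holomorphic and
satisfies \eqref{eq.asymp} on a sector with larger opening and radius than
$S(d,\gamma,r)$. In Cauchy's formula for $f$ on $S(d,\gamma,r)$, let $c$ be the
contribution of the arc and $b$ that of the two radii. Then $c$ is holomorphic
for $|z|<r$, while $b$ is holomorphic in $S(d,\gamma)$ and bounded on
$S(d,\gamma')\cap\{|z|\ge r/2\}$. For $|z|\le r/2$ we have
$b=f-c\sim_\bL\wh f-\wh c$. Lemma~\ref{lem.global}, with $W=1$, extends this to
all of $S(d,\gamma')$.
\end{proof}

\subsection{Kernels of $\M$-summability}

The \emph{moments} of a function $k$ are
$\mu_k(p)=\int_0^\infty x^pk(x)\,dx/x$, $p\in\N_0$. The formal transforms
$\wh T_k$ and $\wh T_k^-$ respectively multiply and divide the $p$-th coefficient
of a series by $\mu_k(p)$.

\begin{defi}\label{def.kernel}
Let $\M$ be admissible, with $\omega(\M)<2$. A \emph{kernel of $\M$-summability}
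is a holomorphic function $e$ on $S_{\omega(\M)}$, positive on $(0,\infty)$, such
that:
\begin{enumerate}[(K1)]
\item For every closed sector $T\subset S_{\omega(\M)}$ one has
$e_T(r)\le C/W_\M(r/A)$ and $\int_0^1e_T(r)\,dr/r<\infty$.
\item The function $E(z)=\sum_pz^p/\mu_e(p)$ is entire,
$|E(z)|\le CW_\M(A|z|)$, and $\int_1^\infty E_T(r)\,dr/r<\infty$ for every closed
sector $T\subset S(\pi,2-\omega(\M))$.
\end{enumerate}
The kernel is \emph{strong} if there is $\alpha>0$ such that, for all these
sectors, $e_T(r)=O(r^\alpha)$ as $r\to0$ and $E_T(r)=O(r^{-\alpha})$ as
$r\to\infty$.
\end{defi}

In \cite[Def.~3.4]{LMS} the two integrability conditions are stated locally in
the argument; they imply ours by compactness. Strong kernels are those of
\cite[Def.~4.8]{JKLS}.

\begin{theo}[\cite{LMS}, Th.~4.8, with \cite{JSS}, Th.~4.14]\label{th.existence}
Every admissible sequence $\M$ with $\omega(\M)<2$ has a kernel of
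$\M$-summability.
\end{theo}

\begin{rema}\label{rem.strong}
Strong kernels exist as well. Indeed, $e$ is bounded on the sectors in (K1). So
is $E$ on those in (K2): for $z\in T$, the mean value property bounds $|E(z)|$ by
$C\int_{|z|/2}^{2|z|}E_{T'}(r)\,dr/r$, with $T'$ slightly wider than $T$. By
\eqref{eq.tame}, $ze(z)$ is again a kernel. Its entire function is
$(E(z)-E(0))/z$, so it is strong, with $\alpha=1$.
\end{rema}

\section{Laplace and Borel transforms}\label{sect.transforms}

\subsection{Laplace transforms}

Much less than Definition~\ref{def.kernel} is needed for a Laplace transform.

\begin{defi}
A \emph{Laplace kernel for $\K$} is a holomorphic function $k$ on
$S_{\omega(\K)}$ such that, for every closed sector $T\subset S_{\omega(\K)}$,
\begin{equation}\label{eq.moments}
\int_0^\infty r^nk_T(r)\,\frac{dr}{r}\le CA^nK_n,\qquad n\in\N_0 .
\end{equation}
We write $g\in\cO^\K_d$ if, on some sector $S(d,\ep)$, the function $g$ is
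holomorphic, has a limit at the origin and satisfies $|g(u)|\le CW_\K(A|u|)$.
\end{defi}

A kernel $e$ of $\M$-summability is a Laplace kernel for $\M$. Indeed, by (K1)
the integral over $(0,1)$ is bounded independently of $n$, and on $(1,\infty)$ we
use $e_T(r)\le CA^{n+1}M_{n+1}r^{-n-1}$ and~\eqref{eq.tame}.

Let $k$ be a Laplace kernel for $\K$, let $0<\beta<\omega(\K)$, and let $T$ be
the closure of $S_\beta$. Since $\K$ is tame, there is $\delta>0$ such that, for
all $n$,
\begin{equation}\label{eq.weighted}
\int_0^\infty r^nW_\K(\delta r)k_T(r)\,\frac{dr}{r}
\le\sum_{q\ge0}\frac{\delta^q}{K_q}\,CA^{n+q}K_{n+q}\le CA^nK_n .
\end{equation}
Suppose that $g$ is holomorphic in $S(d,\gamma)$ and $|g(u)|\le CW_\K(B|u|)$,
where $B\ge0$. For $z\in S(d,\gamma+\beta)$ with $B|z|<\delta$, choose
$|\theta|<\beta\pi/2$ so that the direction $\tau=\theta+\arg z$ lies in
$S(d,\gamma)$, and put
$$
T_kg(z)=\int_0^{\infty(\theta)}g(zx)k(x)\,\frac{dx}{x}
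=\int_0^{\infty(\tau)}k(u/z)g(u)\,\frac{du}{u}.
$$
By \eqref{eq.weighted} with $n=0$, rotation and dominated convergence, this is
independent of $\theta$ and holomorphic in $z$. In particular, $T_k$ is
compatible with the restriction of $g$ to smaller unbounded sectors. Note that
there is no condition on $|z|$ when $B=0$.

\begin{lemma}\label{lem.Laplace}
Let $k$ be a Laplace kernel for $\K$.
\begin{enumerate}[(a)]
\item If $b\in\cB_{\bL,d}$, then $T_kb\in\cB_{\bL\K,d}$, with expansion
$\wh T_k\wh b$.
\item If $c\in\C\{z\}$ continues analytically to an element of $\cO^\K_d$, then
$T_kc$ is the $\K$-sum of $\wh T_k\wh c$ in direction $d$.
\item If $h=\sum a_pz^p$ with $|a_p|\le CA^p/K_p$, then $h$ is entire,
$h\in\cO^\K_d$ for every $d$, and $\wh T_k\wh h$ converges to $T_kh$ near the
origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|R_ng(u)|\le CA^nL_n|u|^nW_\K(B|u|)$ on $S(d,\gamma)$, where
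$\gamma>\omega(\bL)$. Take $\beta<\omega(\K)$ with
$\gamma+\beta>\omega(\bL\K)$. By rotation, $T_k$ sends $u^p$ to $\mu_k(p)z^p$.
So, by~\eqref{eq.weighted}, the remainders of $T_kg$ with respect to
$\wh T_k\wh g$ satisfy
\begin{equation}\label{eq.Laplace}
|R_n(T_kg)(z)|=\Big|\int_0^{\infty(\theta)}(R_ng)(zx)\,k(x)\,\frac{dx}{x}\Big|
\le CA^nL_nK_n|z|^n
\end{equation}
for $z\in S(d,\gamma+\beta)$ with $B|z|<\delta$. Statement (a) is the case $B=0$.
Statement (b) is the case $\bL=\one$, where the hypothesis on $R_ng$ is provided
by Lemma~\ref{lem.global}.

In (c) we have $|h(u)|\le C\sum_p2^{-p}W_\K(2A|u|)$. By \eqref{eq.moments}, the
series may be integrated termwise for small $|z|$.
\end{proof}

\subsection{Borel transforms}

Let $e$ be a kernel of $\M$-summability and $\omega(\M)<\beta<2$. For $s>0$, let
$H_s$ be the Hankel contour that comes from infinity along $\arg t=-\beta\pi/2$,
follows $|t|=s$ counterclockwise, and returns to infinity along
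$\arg t=\beta\pi/2$. By (K2),
$$
d\nu_e(t)=\frac{E(t)}{2\pi i}\,\frac{dt}{t}
$$
is a finite complex measure on $H_s$. For $f$ bounded and holomorphic in
$S(d,\gamma)$, with $\gamma>\beta$, we put
$$
T_e^-f(u)=\int_{H_s}f(u/t)\,d\nu_e(t),\qquad u\in S(d,\gamma-\beta).
$$
This function is holomorphic. It does not depend on $s$, by Cauchy's theorem, nor
on $\beta$, by rotation. The substitution $z=u/t$ shows that it is the $e$-Borel
transform of~\cite{LMS,JKLS}.

\begin{lemma}\label{lem.Hankel}
For every $n\in\N_0$ we have
$$
\int_{H_s}t^{-n}\,d\nu_e(t)=\frac1{\mu_e(n)}\quad(s>0),\qquad
\inf_{s>0}\int_{H_s}|t|^{-n}\,d|\nu_e|(t)\le\frac{CA^n}{M_n}.
$$
In particular, $1/\mu_e(n)\le CA^n/M_n$.
\end{lemma}

\begin{proof}
In the first integral, rotate the two rays to $\arg t=\pm\pi$, where they cancel.
What remains is Cauchy's formula for the $n$-th Taylor coefficient of $E$.

For the second one, let $\lambda=M_{n+1}/M_n\ge M_1$ and $s=\lambda/A$, with $A$
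as in (K2). The arc has mass at most $CW_\M(\lambda)$, and the mass of the rays
is bounded independently of $n$. So the integral is at most
$Cs^{-n}W_\M(\lambda)$. As the quotients of $\M$ are nondecreasing,
$W_\M(\lambda)=\lambda^n/M_n$.
\end{proof}

\begin{lemma}\label{lem.Borel}
If $b\in\cB_{\bL\M,d}$, then $T_e^-b\in\cB_{\bL,d}$, with expansion
$\wh T_e^-\wh b$.
\end{lemma}

\begin{proof}
Let $b\sim_{\bL\M}\wh b$ on $S(d,\gamma)$, with
$\gamma>\omega(\bL)+\omega(\M)$, and take $\beta$ so that
$\gamma-\beta>\omega(\bL)$. By the identity in Lemma~\ref{lem.Hankel}, for
$u\in S(d,\gamma-\beta)$ and all $s>0$,
$$
|R_n(T_e^-b)(u)|=\Big|\int_{H_s}(R_nb)(u/t)\,d\nu_e(t)\Big|
\le CA^nL_nM_n|u|^n\int_{H_s}|t|^{-n}\,d|\nu_e|(t).
$$
Now take the infimum over $s$.
\end{proof}

\section{Multisummability}\label{sect.multi}

Let $\un\M=(\M_1,\dots,\M_m)$ be admissible sequences, with indices
$\omega_j=\omega(\M_j)$, and let $\un d=(d_1,\dots,d_m)\in\R^m$. We assume that
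\begin{equation}\label{eq.setting}
2>\omega_1>\dots>\omega_m,\qquad J_1\supset\dots\supset J_m,\quad\text{where }
J_j=\Big[d_j-\frac{\omega_j\pi}2,\,d_j+\frac{\omega_j\pi}2\Big].
\end{equation}
Inclusions modulo $2\pi$, as in \cite[Sect.~5]{JKLS}, reduce to these on adding
multiples of $2\pi$ to the $d_j$.

\begin{defi}\label{def.decomp}
A series $\wh f$ is \emph{$\un\M$-summable in the multidirection $\un d$} if
$\wh f=\wh f_1+\dots+\wh f_m$, where each $\wh f_j$ has an $\M_j$-sum $f_j$ in
direction $d_j$.
\end{defi}

\subsection{Acceleration kernels}

Let $e$ and $e'$ be kernels of $\M$- and $\M'$-summability, with
$\omega(\M')<\omega(\M)<2$. Their \emph{acceleration kernel}
\cite[Prop.~4.18]{JKLS} is
$$
(e'\triangleleft e)(x)=T_{e'}^-\big(e(1/\,\cdot\,)\big)(1/x)
=\int_{H_s}e(xt)\,d\nu_{e'}(t).
$$
It is holomorphic in $S_{\omega(\M)-\omega(\M')}$, because $e$ is bounded on the
closed subsectors of $S_{\omega(\M)}$.

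\begin{pro}\label{pro.accel}
The function $k=e'\triangleleft e$ is a Laplace kernel for $\M/\M'$, and
$\mu_k=\mu_e/\mu_{e'}$.
\end{pro}

\begin{proof}
Let $T\subset S_{\omega(\M)-\omega(\M')}$ be a closed sector. If $\beta$ is close
enough to $\omega(\M')$, the products $xt$ with $x\in T$, $t\in H_s$, $s>0$, lie
in a closed sector $T'\subset S_{\omega(\M)}$. Hence
$k_T(r)\le\int_{H_s}e_{T'}(r|t|)\,d|\nu_{e'}|(t)$, and Tonelli's theorem gives
$$
\int_0^\infty r^nk_T(r)\,\frac{dr}r\le
\int_0^\infty r^ne_{T'}(r)\,\frac{dr}r\cdot\int_{H_s}|t|^{-n}\,d|\nu_{e'}|(t).
$$
By Lemma~\ref{lem.Hankel}, the infimum over $s$ of the right side is at most
$CA^nM_n/M_n'$. By rotation,
$\int_0^\infty x^ne(xt)\,dx/x=t^{-n}\mu_e(n)$. Fubini's theorem and
Lemma~\ref{lem.Hankel} then yield $\mu_k(n)=\mu_e(n)/\mu_{e'}(n)$.
\end{proof}

\begin{rema}
Laplace kernels are not required to be positive, and $e'\triangleleft e$ need not
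be. For the strong kernels $e(z)=z\exp(-z)$ and $e'(z)=2z^a\exp(-z^2)$, $a>0$, we
get $\mu_k(p)=p!/\Gamma((p+a)/2)$. For small $a$ this violates the
Cauchy--Schwarz inequality $\mu_k(1)^2\le\mu_k(0)\mu_k(2)$. So the positivity
implicit in the statement of \cite[Prop.~4.18]{JKLS} has to be read as reality,
which is what is checked there.
\end{rema}

\subsection{Multisummability through acceleration}

Let $\un e=(e_1,\dots,e_m)$, with $e_j$ a kernel of $\M_j$-summability. We write
$T_j^-$ and $\wh T_j^-$ for the Borel transforms of $e_j$. To treat the last step
like the others, let $\M_{m+1}=\one$ and $d_{m+1}=d_m$, and let $T_{m+1}^-$ and
$\wh T^-_{m+1}$ be the identity. Put
$$
\K_j=\M_j/\M_{j+1}\quad(j\le m),\qquad
k_j=e_{j+1}\triangleleft e_j\quad(j<m),\qquad k_m=e_m .
$$
By Proposition~\ref{pro.accel}, $k_j$ is a Laplace kernel for $\K_j$, and
\begin{equation}\label{eq.formal}
\wh T_{k_j}\wh T_j^-=\wh T_{j+1}^-,\qquad 1\le j\le m .
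\end{equation}
For $i\le j$, the inclusions in \eqref{eq.setting} show that every sector
$S(d_i,\gamma)$ with $\gamma>\omega(\M_i/\M_j)$ contains the direction $d_j$. This
has two consequences. If $g\in\cO^{\K_j}_{d_j}$, then $T_{k_j}g$ is defined on
some $S(d_{j+1},\ep,r)$. Moreover,
\begin{equation}\label{eq.inclusion}
\cB_{\M_i/\M_j,\,d_i}\subset\cO^{\K_j}_{d_j},\qquad i\le j\le m .
\end{equation}

\begin{defi}[\cite{JKLS}, Def.~5.12]
A series $\wh f$ is \emph{$\un e$-summable in the multidirection $\un d$} if
$g_1=\wh T_1^-\wh f$ converges and, successively for $j=1,\dots,m$, the function
$g_j$ continues analytically from some $S(d_j,\ep,r)$ to an element of
$\cO^{\K_j}_{d_j}$, which is used to define $g_{j+1}=T_{k_j}g_j$.
\end{defi}

\begin{theo}\label{th.main}
Under \eqref{eq.setting}, the following are equivalent for $\wh f\in\C[[z]]$:
\begin{enumerate}[(i)]
\item $\wh f$ is $\un\M$-summable in the multidirection $\un d$.
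\item $\wh f$ is $\un e$-summable in the multidirection $\un d$ for every tuple
$\un e$ of kernels.
\item $\wh f$ is $\un e$-summable in the multidirection $\un d$ for some tuple
$\un e$ of kernels.
\end{enumerate}
In that case, for every decomposition as in Definition~\ref{def.decomp} and every
$\un e$,
\begin{equation}\label{eq.reconstruction}
f_1+\dots+f_m=T_{e_m}\,T_{e_m\triangleleft e_{m-1}}\cdots\,
T_{e_2\triangleleft e_1}\,\wh T_{e_1}^-\wh f
\end{equation}
on some $S(d_m,\gamma,r)$ with $\gamma>\omega_m$. So this function, the
\emph{multisum} of $\wh f$, depends neither on the decomposition nor on the
kernels.
\end{theo}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) follows from Theorem~\ref{th.existence}.
For each of the other two we show, by induction on $j=1,\dots,m+1$, that on some
$S(d_j,\ep,r)$
\begin{equation}\label{eq.key}
g_j=b_{1,j}+\dots+b_{j-1,j}+c_j,\qquad
b_{i,j}\in\cB_{\M_i/\M_j,\,d_i},\quad c_j\in\C\{z\},
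\end{equation}
where the expansions of the summands add up to $\wh T_j^-\wh f$.

\smallskip
(iii)$\Rightarrow$(i). For $j=1$ take $c_1=g_1$. Assume \eqref{eq.key} for some
$j\le m$. By the hypothesis on $g_j$ and by \eqref{eq.inclusion}, the function
$g_j-\sum_{i<j}b_{i,j}$ continues $c_j$ to an element of $\cO^{\K_j}_{d_j}$. By
Lemma~\ref{lem.Laplace}(b), $T_{k_j}c_j$ is a $\K_j$-sum in direction $d_j$, so
Lemma~\ref{lem.split} gives
$$
T_{k_j}c_j=b_{j,j+1}+c_{j+1},\qquad
b_{j,j+1}\in\cB_{\K_j,d_j},\quad c_{j+1}\in\C\{z\}.
$$
For $i<j$ put $b_{i,j+1}=T_{k_j}b_{i,j}$. By Lemma~\ref{lem.Laplace}(a) and
\eqref{eq.formal}, we obtain \eqref{eq.key} for $j+1$. For $j=m+1$ we have
$\wh f=\wh b_{1,m+1}+\dots+\wh b_{m,m+1}+\wh c_{m+1}$. Adding the convergent term
to any of the others, we get~(i).

\smallskip
(i)$\Rightarrow$(ii). Splitting each $f_i$ by Lemma~\ref{lem.split} and
collecting the convergent parts, we write
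$$
f_1+\dots+f_m=b_1+\dots+b_m+b_{m+1},\qquad
b_i\in\cB_{\M_i,d_i}\ \ (i\le m),\quad b_{m+1}\in\C\{z\}.
$$
For $i\le m$ and $i\le j\le m+1$, let $b_{i,j}=T_j^-b_i$. By
Lemma~\ref{lem.Borel}, it belongs to $\cB_{\M_i/\M_j,\,d_i}$. If $i\le j\le m$,
Lemma~\ref{lem.Laplace}(a) and \eqref{eq.formal} show that $T_{k_j}b_{i,j}$ and
$b_{i,j+1}$ are $\M_i/\M_{j+1}$-sums of the same series in direction $d_i$.
Therefore
\begin{equation}\label{eq.bounded}
T_{k_j}b_{i,j}=b_{i,j+1}.
\end{equation}
Next consider the series
$$
c_j=\wh T_j^-\big(\wh b_j+\dots+\wh b_{m+1}\big)\quad(j\le m+1),\qquad
h_j=\wh T_j^-\big(\wh b_{j+1}+\dots+\wh b_{m+1}\big)\quad(j\le m).
$$
The sums in parentheses belong to $\C[[z]]_{\M_j}$ and $\C[[z]]_{\M_{j+1}}$,
respectively. By the last assertion of Lemma~\ref{lem.Hankel}, $c_j$ converges,
and $h_j$ satisfies the hypothesis of Lemma~\ref{lem.Laplace}(c) for $\K_j$.
Since $b_{j,j}$ is a $\one$-sum, and by \eqref{eq.formal}, near the origin we have
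\begin{equation}\label{eq.entire}
c_j=b_{j,j}+h_j,\qquad T_{k_j}h_j=c_{j+1}.
\end{equation}

Now $g_1=c_1$ converges, which is \eqref{eq.key} for $j=1$. If \eqref{eq.key}
holds for some $j\le m$, then by \eqref{eq.entire} the function $g_j$ is
continued by
$$
b_{1,j}+\dots+b_{j,j}+h_j .
$$
This belongs to $\cO^{\K_j}_{d_j}$, by \eqref{eq.inclusion} and
Lemma~\ref{lem.Laplace}(c). Applying $T_{k_j}$ and using \eqref{eq.bounded} and
\eqref{eq.entire}, we get \eqref{eq.key} for $j+1$. So $\wh f$ is
$\un e$-summable. For $j=m+1$ we find $g_{m+1}=b_1+\dots+b_{m+1}$, which gives
\eqref{eq.reconstruction} by the identity theorem.
\end{proof}

For two levels, \cite[Th.~4.23]{JKLS} is phrased without reference to $g_1$, and
with the sequences numbered in the opposite order. It is contained in the next
statement.

\begin{cor}\label{cor.two}
Let $m=2$, and let $e_1,e_2$ be any kernels for $\M_1,\M_2$. A series $\wh f$ is
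$\un\M$-summable in the multidirection $\un d$ if and only if
$\wh T_{e_2}^-\wh f$ has an $\M_1/\M_2$-sum $g$ in direction $d_1$ which continues
analytically to an element of $\cO^{\M_2}_{d_2}$. The multisum is then
$T_{e_2}g=T_{e_2}T_{e_2\triangleleft e_1}\wh T_{e_1}^-\wh f$.
\end{cor}

\begin{proof}
If $\wh f$ is $\un\M$-summable, it is $\un e$-summable, and $g=g_2$ has the stated
properties by Lemma~\ref{lem.Laplace}(b). Conversely, Lemma~\ref{lem.split}
applied to $g$ gives \eqref{eq.key} for $j=2$, with $g$ in place of $g_2$. The
induction in the proof of (iii)$\Rightarrow$(i) can start from there.
\end{proof}

\section{Multisummability via quasi-functions}\label{sect.quasi}

In this section, up to Theorem~\ref{th.quasi}, the indices need not be distinct.
We only assume that the $\M_j$ are admissible,
$\M_m\precsim\dots\precsim\M_1$, $\omega_1<2$ and $J_1\supset\dots\supset J_m$. As
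before, $\M_{m+1}=\one$.

Let $\sA_\M$ be the sheaf whose germs at a direction $\theta$ are given by the
holomorphic functions $f$ with $f\sim_\M\wh f$, for some $\wh f$, on some
$S(\theta,\ep,r)$. Let $\sA_\M^{<0}$ be the subsheaf defined by $\wh f=0$. Note
that $\sA_\one^{<0}=0$. Since $J_1$ has length less than $2\pi$, it does not
matter whether directions are taken in $\R$ or in the circle.

\begin{defi}[\cite{JKLS}, Def.~5.4]
A \emph{quasi-sum} of $\wh f$ for $(\un\M,\un d)$ is a tuple of sections
$$
\varphi_j\in\Gamma\big(J_j;\sA_{\M_1}/\sA^{<0}_{\M_{j+1}}\big),
\qquad j=1,\dots,m,
$$
such that the representatives of $\varphi_1$ have expansion $\wh f$ and, for
$j<m$, the sections $\varphi_j$ and $\varphi_{j+1}$ agree on $J_{j+1}$ modulo
$\sA^{<0}_{\M_{j+1}}$.
\end{defi}

We need two standard facts, whose short proofs we include. The first is the local
form of the Borel--Ritt theorem of V.~Thilliez~\cite{Thilliez}, obtained by a
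truncated Laplace transform as in~\cite{Sanz}. The second is the Cauchy--Heine
lemma.

\begin{lemma}\label{lem.standard}
Let $\M$ be admissible, with $\omega(\M)<2$, and let $\tau\in\R$.
\begin{enumerate}[(a)]
\item Every $\wh f\in\C[[z]]_\M$ is the expansion of a germ of $\sA_\M$ at $\tau$.
\item For every germ $\psi$ of $\sA_\M^{<0}$ at $\tau$ there is a holomorphic
function $h$ on some $S(\tau+\pi,2+\ep,r)$ such that $h\sim_\M\wh h$ there, and
$h(z)-h(z\ee^{2\pi i})=\psi(z)$ for $\arg z$ near $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e$ be a kernel of $\M$-summability. By Lemma~\ref{lem.Hankel},
$\wh T_e^-\wh f$ converges in some disc $|u|<2r$. On the ray $\arg u=\tau$, let $g$
be its sum for $|u|\le r$ and zero beyond. Then $|R_ng(u)|\le CA^n|u|^n$ on the
ray, by Lemma~\ref{lem.global}. By (K1), the integral
$f(z)=\int_0^{\infty(\tau)}e(u/z)g(u)\,du/u$ converges locally uniformly in
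$S(\tau,\omega(\M))$. The estimate \eqref{eq.Laplace}, which uses $g$ only on the
ray, gives $f\sim_\M\wh f$ on $S(\tau,\beta)$ for $\beta<\omega(\M)$.

(b) For small $r,\eta>0$, let $\Gamma_\pm$ be the segment from $0$ to
$2r\ee^{i(\tau\pm2\eta)}$ followed by the short circular arc to $2r\ee^{i\tau}$.
For $|z|<r$ put
$$
h(z)=\frac1{2\pi i}\int_{\Gamma_\pm}\frac{\psi(w)}{w-z}\,dw,
$$
using $\Gamma_-$ if $-\eta<\arg z-\tau<3\pi/2$, and $\Gamma_+$ if
$\pi/2<\arg z-\tau<2\pi+\eta$. The cycle $\Gamma_--\Gamma_+$ is the positively
oriented boundary of a small sector around $\tau$. So Cauchy's formula shows that
the two definitions agree, and that $h$ has the stated jump. In the integral
$|w-z|\ge|w|/C$ and $|\psi(w)|\le CA^nM_{n+1}|w|^{n+1}$. The identity
$$
\frac1{w-z}=\sum_{p<n}\frac{z^p}{w^{p+1}}+\frac{z^n}{w^n(w-z)}
$$
and \eqref{eq.tame} now give $h\sim_\M\wh h$, where the coefficients
$(2\pi i)^{-1}\int_{\Gamma_\pm}\psi(w)w^{-p-1}\,dw$ of $\wh h$ do not depend on
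the sign.
\end{proof}

\begin{theo}\label{th.quasi}
A series $\wh f$ is $\un\M$-summable in the multidirection $\un d$ if and only if
it has a quasi-sum. For every quasi-sum there is a decomposition as in
Definition~\ref{def.decomp} with $\varphi_m=f_1+\dots+f_m$.
\end{theo}

\begin{proof}
Suppose that $\wh f=\wh f_1+\dots+\wh f_m$ as in Definition~\ref{def.decomp}. By
Lemma~\ref{lem.standard}(a), at each direction there is a germ $v_j$ of
$\sA_{\M_{j+1}}$ with expansion $\wh f_{j+1}+\dots+\wh f_m$ (take $v_m=0$). It is
unique modulo $\sA^{<0}_{\M_{j+1}}$, so the germs $f_1+\dots+f_j+v_j$ define a
section $\varphi_j$ over $J_j$. At the points of $J_{j+1}$ we may choose
$v_j=f_{j+1}+v_{j+1}$. Hence $(\varphi_1,\dots,\varphi_m)$ is a quasi-sum.

Conversely, let a quasi-sum be given. For $\theta\in J_1$, let $\ell(\theta)$ be
the largest $j$ with $\theta\in J_j$. A representative $F$ of
$\varphi_{\ell(\theta)}$ at $\theta$ represents there every $\varphi_j$ with
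$j\le\ell(\theta)$, and so it does at the nearby points of $J_j$. As the $J_j$ are
closed, $\ell\le\ell(\theta)$ near $\theta$. Thus $F$ represents
$\varphi_{\ell(\tau)}$ at every $\tau\in J_1$ near $\theta$.

By compactness, we can cut $J_1$ at points $\tau_1<\dots<\tau_N$ into closed
intervals $I_0,\dots,I_N$, and find functions $F_l\sim_{\M_1}\wh f$ on sectors
over neighborhoods of the $I_l$, such that $F_l$ represents
$\varphi_{\ell(\tau)}$ at every $\tau\in I_l$. Put $j_n=\ell(\tau_n)+1$. The jump
$F_n-F_{n-1}$ is a germ of $\sA^{<0}_{\M_{j_n}}$ at $\tau_n$. If $j_n=m+1$, it
vanishes and we set $h_n=0$. Otherwise, let $h_n$ be the function given by
Lemma~\ref{lem.standard}(b) for this jump and the sequence $\M_{j_n}$.

The functions
$$
F_l(z)-\sum_{n\le l}h_n(z)-\sum_{n>l}h_n(z\ee^{2\pi i}),\qquad l=0,\dots,N,
$$
are defined for small $z$ with $\arg z$ near $I_l$, because $J_1$ has length less
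than $2\pi$. Consecutive ones agree near the corresponding cut. So they glue to
an $\M_1$-sum $f_1$ of $\wh f-\sum_n\wh h_n$ in direction $d_1$.

If $j_n\le m$, the interval $J_{j_n}$ does not contain $\tau_n$, so it lies either
to the right or to the left of $\tau_n$. Accordingly, $h_n(z)$ or
$h_n(z\ee^{2\pi i})$ is an $\M_{j_n}$-sum of $\wh h_n$ in direction $d_{j_n}$. For
$2\le j\le m$, let $f_j$ be the sum of these functions over the $n$ with $j_n=j$.
Then $\wh f=\wh f_1+\dots+\wh f_m$, and $f_1+\dots+f_m=F_l=\varphi_m$ at every
direction of $I_l\cap J_m$.
\end{proof}

We can now collect the results.

\begin{theo}\label{th.all}
Let $\M_1,\dots,\M_m$ be weight sequences admitting nonzero proximate orders, and
let $\un d\in\R^m$, subject to \eqref{eq.setting}. For $\wh f\in\C[[z]]$, the
following are equivalent:
\begin{enumerate}[(i)]
\item $\wh f$ has a quasi-sum $(\varphi_1,\dots,\varphi_m)$ for $(\un\M,\un d)$.
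\item $\wh f=\wh f_1+\dots+\wh f_m$, where $\wh f_j$ is $\M_j$-summable in
direction $d_j$.
\item $\wh f$ is $\un e$-summable in the multidirection $\un d$ for every tuple
$\un e$ of strong kernels.
\item $\wh f$ is $\un e$-summable in the multidirection $\un d$ for some tuple
$\un e$ of strong kernels.
\end{enumerate}
In that case $\varphi_m$ is the multisum, and it is given by
\eqref{eq.reconstruction}. The word ``strong'' may be omitted in (iii) and (iv).
\end{theo}

\begin{proof}
Combine Theorems~\ref{th.main} and~\ref{th.quasi}, recalling that strong kernels
exist by Remark~\ref{rem.strong}.
\end{proof}

\end{document}
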